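\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\begin{document}
\title{On decimations of $m$-sequences with few cross-correlation values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many decimations of $m$-sequences are known to have few cross-correlation values, Niho-type decimations being a main source. In this paper we study the converse question for an arbitrary number $k$ of values. We prove that, for every prime $p$ and every period $p^n-1$, if $C_d(\tau)$ takes at most $k$ values, then every $C_d(\tau)+1$ has $p$-adic valuation at least $n/k^6$. Thus divisibility by a positive power of the field size, which is the starting point of Niho's method, is necessary for few-valued correlation. We deduce that, when $p$ is large in terms of $k$, such a decimation satisfies a congruence $B(p)d\equiv A(p)$ in which $A$ and $B$ are polynomials with bounded coefficients, and that the number of such decimations is $O_k(p^{(1-\delta)n})$ with $\delta=1/(5k^6)$. When $n$ has no prime factor that is small in terms of $k$, their number is bounded independently of $p$. The divisibility theorem extends to cyclic codes with few weights.
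\end{abstract}

\section{Introduction}

Let $p$ be a prime, $n$ a positive integer and $\{s(t)\}$ a $p$-ary $m$-sequence of period $p^n-1$. By a \emph{decimation} we mean a residue $d$ modulo $p^n-1$ with $\gcd(d,p^n-1)=1$. The cross-correlation of the $m$-sequences $\{s(t)\}$ and $\{s(dt)\}$ is
\[
C_d(\tau)=\sum_{t=0}^{p^n-2}\omega_p^{s(t+\tau)-s(dt)},\qquad \omega_p=\exp(2\pi\sqrt{-1}/p).
\]
We say that $d$ is \emph{at most $k$-valued} if $C_d(\tau)$ takes at most $k$ values for $0\le\tau\le p^n-2$. Much of the literature on $C_d(\tau)$ is devoted to finding such decimations for small $k$ and to computing their correlation distributions; see the surveys \cite{HL,KatzS}.

A rich supply comes from Niho's thesis \cite{Niho} and its extension to odd characteristic \cite{Ros}. If $n=2m$ and $d=s(p^m-1)+1$, then $C_d(\tau)+1$ is divisible by $p^m$. The quotient is determined by the number of roots of a polynomial of degree $2s-1$ on the unit circle, so $d$ is at most $2s$-valued. The case $s=3$ was studied in \cite{DFHR} for $p=2$, and Xiong and Yan \cite{XY1} determined its distribution for all $p\ge5$. For $s=4$ and $p=2$, see \cite{HKL,XY2}. In these and the other classical families, $d$ is given by a simple formula in powers of $p$, and $C_d(\tau)+1$ is highly divisible by $p$. It is natural to ask whether these features are forced.

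\noindent{\bf Problem.} Given $k$, what can be said about an arbitrary decimation that is at most $k$-valued?

Answers are known for very small $k$. Helleseth \cite{Hel} showed that at least three values occur unless $d$ is a power of $p$. If exactly three values occur, then they are integers and one of them is $-1$, by a theorem of Katz \cite{Katz}, and every $C_d(\tau)+1$ has $p$-adic valuation at least $n/2$, by a theorem of Katz and Langevin \cite{KL}. Katz and Wong \cite{KW} settled the rationality question for four values. These proofs use the first few power moments of $C_d(\tau)$, which say less and less as $k$ grows. We know of no earlier divisibility theorem of this kind for general $k$.

In this paper we treat every $k$. Let $\nu$ be the $p$-adic valuation on $\Q(\omega_p)$, normalized by $\nu(p)=1$, and put
\[
v_d:=\min_{\tau}\ \nu\big(C_d(\tau)+1\big).
\]
Throughout the introduction, $k\ge 2$ is an integer. Our main result is the following.

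\begin{theorem}\label{thm:div}
For every prime $p$ and every $n\ge 1$, if $d$ is at most $k$-valued, then
\[
v_d\ \ge\ \frac{n}{k^6}.
\]
\end{theorem}

Through Stickelberger's theorem, this restricts $d$ itself.

\begin{theorem}\label{thm:form}
Put $c=1/(2k^6)$ and $D=(12k^6)^3$. Let $p\ge(2D+1)^4$ be a prime and let $n\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] If $d$ is at most $k$-valued, then
\begin{equation}\label{eq:rel}
B(p)\,d\equiv A(p)\pmod{p^n-1}
\end{equation}
for some $A,B\in\Z[X]$ with all coefficients in $[-D,D]$, such that $B\ne0$, $\deg A<n$ and $\deg B<(1-c)n$.
\item[(ii)] The number of decimations that are at most $k$-valued is $O\big(p^{(1-1/(5k^6))n}\big)$, where the implied constant depends only on $k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:finite}
There is a number $\ell_0(k)$ with the following property. Let $m\ge 1$ have no prime factor below $\ell_0(k)$. Then there is a number $M(k,m)$ such that, for every prime $p$ and every multiple $n$ of $m$, the at most $k$-valued decimations modulo $p^n-1$ lie in at most $M(k,m)$ residue classes modulo $p^m-1$.
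\end{theorem}

\begin{rmk}
For $n=m$, Theorem \ref{thm:finite} says that the number of at most $k$-valued decimations is bounded independently of $p$. This applies, for instance, to every sufficiently large prime $n$. For $n=2m$, it is a partial converse to Niho's theorem: every at most $k$-valued decimation has the generalized Niho form
\[
d=s(p^m-1)+d_0,
\]
where $d_0$ belongs to a set whose size is bounded independently of $p$.
\end{rmk}

The following examples illustrate these results.

\begin{example}
Let $p\ge5$, $n=2m$ and $d=3(p^m-1)+1$. This decimation is at most six-valued and has $v_d=n/2$ (see \cite{XY1}). The congruence (\ref{eq:rel}) holds with $B=1$ and $A=3X^m-2$.
\end{example}

\begin{example}\label{ex:sub}
Suppose that $f\mid n$, $p^f>2$ and $d\equiv-1\pmod{p^f-1}$. Lemma \ref{lem:stick} below, with $x=(p^n-1)/(p^f-1)$, gives $v_d\le 2n/(f(p-1))$. Hence every decimation in this residue class has at least $(f(p-1)/2)^{1/6}$ correlation values.
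\end{example}

\begin{example}
Let $p=2$, $f\ge2$, $e=2^f-1$ and $n=fr$ with $\gcd(r,e)=1$. Then $e$ is prime to $(2^n-1)/e$, so there is a decimation with $d\equiv-1\pmod e$ and $d\equiv1\pmod{(2^n-1)/e}$. The function $x^{d-1}$ is constant on each coset of the $e$-th powers. Thus $C_d(\tau)$ is a sum of $e$ terms, each of which is either $(2^n-1)/e$ or a Gauss period of order $e$. So $d$ is at most $(e+1)^e$-valued for all such $r$, while $v_d\le2n/f$ by Example \ref{ex:sub}. The factor $k^{-6}$ in Theorem \ref{thm:div} therefore cannot be replaced by $1/2$, or by any positive constant independent of $k$.
\end{example}

Let us describe the proof of Theorem \ref{thm:div}. The numbers $C_d(\tau)+1$ are values of a function $W$ on $\gf(p^n)^2$ which is a sum of additive characters. Consequently the sum of any polynomial in $W$ with coefficients in $\Z[\omega_p]$ over an affine subspace of dimension $t$ is divisible by $p^t$. If $W$ has few values and $v_d$ is small, then a suitable polynomial in $W$ is congruent, modulo a high power of $p$, to a multiple of the indicator function of some set $S$, with a multiplier of small valuation (Lemma \ref{lem:step}). The nonzero Fourier coefficients of $S$ on every affine subspace of dimension $t$ must then be large. On the other hand, $S$ is invariant under a group of order $p^n-1$, and this makes most of its Fourier mass on a random subspace lie in small coefficients (Lemma \ref{lem:key}).

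Several ingredients are borrowed. We choose the polynomial by means of Bhargava's $P$-orderings \cite{Bha}. The link between divisibility and sparsity of Fourier coefficients is familiar for Boolean functions under the name of granularity \cite{GOSSW}. The proof of Lemma \ref{lem:riesz} is a standard Riesz product argument, and the proof of Lemma \ref{lem:cyc} uses the construction of vanishing sums of roots of unity studied in \cite{LL}.

The paper is arranged as follows. Section \ref{sec:pre} collects facts on Gauss sums and Fourier analysis. In Section \ref{sec:div} we deduce Theorem \ref{thm:div}, and its analogue for cyclic codes, from a general statement (Theorem \ref{thm:gen}), which is proved in Sections \ref{sec:key} and \ref{sec:order}. Theorems \ref{thm:form} and \ref{thm:finite} are proved in Section \ref{sec:form}. Section \ref{sec:con} discusses what remains open. Two auxiliary lemmas on fractional parts are postponed to Section \ref{sec:app} {\bf Appendix}.

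\section{Preliminaries}\label{sec:pre}

We write $Q=p^n$, $N=Q-1$, $\omega=\omega_p$ and $\cO=\Z[\omega]$. For $y\in\R/\Z$, we denote by $\{y\}$ its representative in $[0,1)$ and by $\langle y\rangle$ its representative in $(0,1]$. The symbol $\E$ denotes an average.

\subsection{Valuations and Gauss sums}

The ring $\cO$ has a unique prime ideal above $p$, namely $(1-\omega)$. Hence Galois conjugate elements have the same valuation, and an element $z\in\cO$ is divisible by $p^t$ if and only if $\nu(z)\ge t$. If $z\neq0$, then its norm is a nonzero integer of valuation $(p-1)\nu(z)$. Therefore
\begin{equation}\label{eq:norm}
\prod_{\sigma\in \mathrm{Gal}(\Q(\omega)/\Q)}|\sigma(z)|\ \ge\ p^{(p-1)\nu(z)}\qquad (z\in\cO,\ z\ne0).
\end{equation}

Let $\psi(x)=\omega^{\tr(x)}$ be the canonical additive character of $\gf(Q)$, and define
\begin{equation}\label{eq:W}
W(a,b):=\sum_{x\in\gf(Q)}\psi(ax-bx^d),\qquad a,b\in\gf(Q).
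\end{equation}
For $y\ne0$ we have $W(ay,by^d)=W(a,b)$. By the trace representation of $m$-sequences, the values of $W(a,b)$ with $ab\ne0$ are exactly the numbers $C_d(\tau)+1$. Moreover $W(0,0)=Q$, and $W(a,b)=0$ if exactly one of $a,b$ is zero.

For an integer $x$, put
\[
\mu(x):=\sum_{i=0}^{n-1}\left\{\frac{p^ix}{N}\right\}.
\]
The next lemma is well known; see \cite{KLLS}.

\begin{lemma}\label{lem:stick}
If $x\not\equiv0\pmod N$, then $v_d\le\mu(x)+\mu(-dx)$.
\end{lemma}
\begin{proof}
Let $G(\rho)=\sum_{y\ne0}\rho(y)\psi(y)$ be the Gauss sum of a nontrivial multiplicative character $\rho$. Then
\[
\sum_{a\ne0}W(a,1)\rho^{-d}(a)=G(\rho^{-d})\sum_{y\ne0}\rho(y^d)\psi(-y^d)=\rho(-1)G(\rho^{-d})G(\rho).
\]
Extend $\nu$ to the field generated by $\omega$ and the $N$-th roots of unity, and let $\theta$ be the corresponding Teichm\"uller character. Stickelberger's theorem \cite[Chapter 11]{BEW} states that $\nu(G(\theta^{-x}))=\mu(x)$. Now take $\rho=\theta^{-x}$, and note that the sum on the left has valuation at least $v_d$.
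\end{proof}

\subsection{Fourier analysis over $\gf(p)$}

Let $V$ be a finite vector space over $\gf(p)$ and $V^*$ its dual. The Fourier coefficients of $g:V\to\R$ are
\[
\widehat g(\lambda)=\E_{x\in V}\,g(x)\,\omega^{-\lambda(x)},\qquad\lambda\in V^*.
\]
Orthogonality of characters gives Parseval's identity $\sum_\lambda|\widehat g(\lambda)|^2=\E_x\,g(x)^2$, as well as
\begin{equation}\label{eq:U2}
\sum_{\lambda}|\widehat g(\lambda)|^4=\E_{x,y,z\in V}\ g(x)\,g(x+y)\,g(x+z)\,g(x+y+z).
\end{equation}

We denote by $\cR(V)$ the set of all $\cO$-linear combinations of the characters $x\mapsto\omega^{\lambda(x)}$. It is a ring under pointwise operations and contains the constants $\cO$.

\begin{lemma}\label{lem:flat}
Let $h\in\cR(V)$, let $\varphi:\gf(p)^t\to V$ be an affine map, not necessarily injective, and let $\gamma\in\gf(p)^t$. Then
\[
\sum_{u\in\gf(p)^t}h(\varphi(u))\,\omega^{-\gamma\cdot u}\equiv0\pmod{p^t}.
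\]
\end{lemma}
\begin{proof}
If $h$ is a character, then the sum is either $0$ or $p^t$ times a power of $\omega$. The general case follows by linearity.
\end{proof}

\section{Divisibility of few-valued cross-correlation}\label{sec:div}

The only symmetry that we need is the following condition on a group $\Gamma$ of linear automorphisms of $V$ and a positive integer $n$:
\begin{equation}\label{eq:orb}
\mbox{every orbit of $\Gamma$ on $V^*\setminus\{0\}$ has at least $p^n-1$ elements.}
\end{equation}

\begin{theorem}\label{thm:gen}
Assume (\ref{eq:orb}). Let $f\in\cR(V)$ be a $\Gamma$-invariant function that takes exactly $K\ge2$ values, and let $v$ be the least valuation of a difference of two of these values. Then
\[
n\ <\ \frac1{21}\binom{K+5}{5}(2v+3).
\]
\end{theorem}

We first show how this implies the main result.

\noindent{\bf Proof of Theorem \ref{thm:div}.}
Let $V=\gf(Q)^2$, and let $\Gamma$ consist of the maps $(a,b)\mapsto(ay,by^d)$ with $y\in\gf(Q)^*$. The trace form identifies $V^*$ with $V$, and each of these maps is its own adjoint. Since $\gcd(d,N)=1$, every nonzero orbit has $N$ elements. So (\ref{eq:orb}) holds.

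The function $W$ in (\ref{eq:W}) lies in $\cR(V)$ and is $\Gamma$-invariant. It takes at most $k+2$ values, among which are $0$ and $Q$. Hence Theorem \ref{thm:gen} applies with $2\le K\le k+2$ and $v\le v_d$, and gives
\begin{equation}\label{eq:sharp}
n<\frac1{21}\binom{k+7}{5}(2v_d+3).
\end{equation}

Next we check that $v_d\ge1/k$. Let $z=W(a,b)\ne0$ with $ab\ne0$. Since $z\equiv Q\equiv0\pmod{1-\omega}$, we have $\nu(z)>0$. The Galois conjugates of $z$ are the numbers $W(ja,jb)$ with $j\in\gf(p)^*$, so $z$ has $\kappa\le k$ distinct conjugates. Their product is a rational integer of valuation $\kappa\nu(z)>0$. Thus $\nu(z)\ge1/\kappa\ge1/k$.

It follows that $2v_d+3\le(3k+2)v_d$. The function
\[
\frac{3k+2}{21\,k^6}\binom{k+7}{5}
\]
decreases with $k$ and equals $3/4$ at $k=2$. So (\ref{eq:sharp}) yields $n\le k^6v_d$. $\hfill\square$

Delsarte \cite{Del} proved that the weights of a projective two-weight code are consecutive multiples of a power of $p$. Theorem \ref{thm:gen} gives a divisibility statement for cyclic codes with any number of weights and any number of zeros.

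\begin{corollary}
Let $\C$ be a nonzero cyclic code over $\gf(p)$ whose length is prime to $p$. Suppose that every root of its check polynomial has multiplicative order at least $p^n-1$, and that $\C$ has $k$ nonzero weights. If $p^w$ is the largest power of $p$ dividing all the weights, then
\[
n<\frac1{21}\binom{k+6}{5}(2w+5).
\]
\end{corollary}
\begin{proof}
Take $V=\C$, and let $\Gamma$ be generated by the cyclic shift. Up to inversion, the eigenvalues of the shift on $V^*$ are the roots of the check polynomial. If the $e$-th power of the shift fixes a nonzero vector, then one of them is an $e$-th root of unity. Hence (\ref{eq:orb}) holds. If $l$ is the length of $\C$, then the function
\[
f(\mathbf{c})=\sum_{i=1}^{l}\sum_{j\in\gf(p)}\omega^{jc_i}=p\,\big(l-\wt(\mathbf{c})\big)
\]
satisfies the hypotheses of Theorem \ref{thm:gen} with $K=k+1$ and $v=w+1$.
\end{proof}

The next two sections are devoted to the proof of Theorem \ref{thm:gen}.

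\section{Invariant sets and affine subspaces}\label{sec:key}

The following lemma limits how well an element of $\cR(V)$ can approximate a multiple of the indicator function $\one_S$ of an invariant set $S$.

\begin{lemma}\label{lem:key}
Assume (\ref{eq:orb}). Let $S$ be a $\Gamma$-invariant subset of $V$ other than $\emptyset$ and $V$. Let $h\in\cR(V)$, let $\beta\in\cO$ be nonzero, and let $t$ be an integer with $1\le t\le n$. If
\[
h(x)\equiv \beta\,\one_S(x)\pmod{p^t}\qquad\mbox{for all }x\in V,
\]
then $t\le2\nu(\beta)+2$.
\end{lemma}

\begin{proof}
We may assume that $t\ge3$. Put
\[
\Delta=\nu(\beta),\qquad \delta=\#S/\#V,\qquad g=\one_S-\delta,\qquad \eta=\delta(1-\delta).
\]
Then $g$ has mean $0$ and mean square $\eta$, where $0<\eta\le1/4$.

(1) \emph{The Fourier coefficients on $V$.} We have $\widehat g(0)=0$, and $\widehat g$ is constant on the orbits of $\Gamma$. By (\ref{eq:orb}) and Parseval's identity, $|\widehat g(\lambda)|^2\le\eta/(p^n-1)$ for every $\lambda$. Since $p^n-1\ge p^t/2$, it follows that
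\begin{equation}\label{eq:global}
\sum_\lambda|\widehat g(\lambda)|^4\ \le\ \frac{\eta^2}{p^n-1}\ \le\ \frac{\eta}{2p^t}.
\end{equation}

(2) \emph{The Fourier coefficients along an affine map.} Let $\varphi:\gf(p)^t\to V$ be affine, and put $g_\varphi=g\circ\varphi$. For $\gamma\ne0$ we have
\[
Z_\gamma:=p^t\,\widehat{g_\varphi}(\gamma)=\sum_{u\in\gf(p)^t}\one_S(\varphi(u))\,\omega^{-\gamma\cdot u}\in\cO.
\]
By the hypothesis and Lemma \ref{lem:flat}, $\beta Z_\gamma$ is divisible by $p^t$. Thus $\nu(Z_\gamma)\ge t-\Delta$. The Galois conjugates of $Z_\gamma$ are the numbers $Z_{j\gamma}$ with $j\in\gf(p)^*$. If $Z_\gamma\ne0$, then (\ref{eq:norm}) and the inequality of arithmetic and geometric means give $\E_j|Z_{j\gamma}|^2\ge p^{2(t-\Delta)}$. Hence, whether or not $Z_\gamma$ vanishes,
\[
\E_j|Z_{j\gamma}|^4\ \ge\ \big(\E_j|Z_{j\gamma}|^2\big)^2\ \ge\ p^{2(t-\Delta)}\,\E_j|Z_{j\gamma}|^2 .
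\]
Summing over $\gamma\neq 0$ and dividing by $p^{4t}$, we obtain
\begin{equation}\label{eq:local}
\sum_{\gamma}|\widehat{g_\varphi}(\gamma)|^4\ \ge\ p^{-2\Delta}\sum_{\gamma\ne0}|\widehat{g_\varphi}(\gamma)|^2 .
\end{equation}

(3) \emph{Averaging.} We average (\ref{eq:local}) over all affine maps
\[
\varphi(u)=x_0+u_1x_1+\cdots+u_tx_t,\qquad x_0,\ldots,x_t\in V.
\]
For $u\ne u'$, the points $\varphi(u)$ and $\varphi(u')$ are independent and uniformly distributed in $V$. Therefore $\E_\varphi|\widehat{g_\varphi}(\gamma)|^2=\eta\,p^{-t}$ for each $\gamma$. The right side of (\ref{eq:local}) thus has average
\[
p^{-2\Delta}(1-p^{-t})\,\eta\ \ge\ \tfrac78\,p^{-2\Delta}\eta .
\]
By (\ref{eq:U2}), the left side of (\ref{eq:local}) has average
\[
\E_{u,y,z\in\gf(p)^t}\ \E_\varphi\ g(\varphi(u))\,g(\varphi(u+y))\,g(\varphi(u+z))\,g(\varphi(u+y+z)).
\]
If $y$ and $z$ are linearly independent, then the three vectors $\varphi(u)$, $\varphi(u+y)-\varphi(u)$ and $\varphi(u+z)-\varphi(u)$ are independent and uniformly distributed. In this case the inner average equals $\sum_\lambda|\widehat g(\lambda)|^4$, which is bounded in (\ref{eq:global}). The proportion of linearly dependent pairs $(y,z)$ is at most $p^{-t}+p^{1-t}$. For such a pair, H\"older's inequality bounds the inner average by $\E_x\,g(x)^4\le\eta$. Altogether,
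\[
\tfrac78\,p^{-2\Delta}\eta\ \le\ \left(p+\tfrac32\right)p^{-t}\eta .
\]
Hence $p^{t-2\Delta}\le\frac87\left(p+\frac32\right)\le p^2$, which proves the lemma.
\end{proof}

\section{Ordering the values}\label{sec:order}

Let $f$ be as in Theorem \ref{thm:gen}, and let $\cA\subset\cO$ be its set of values. We order $\cA$ as in \cite{Bha}. Choose $a_0\in\cA$ arbitrarily. Once $a_0,\ldots,a_{i-1}$ have been chosen, put
\[
P_i(X):=\prod_{j<i}(X-a_j),\qquad w_i:=\min_{a\in\cA}\nu(P_i(a)),
\]
and, if $i<K$, choose $a_i\in\cA$ at which this minimum is attained. Then $a_0,\ldots,a_{K-1}$ are distinct and $w_K=\infty$. By the ultrametric inequality, $w_1=v$. We also set $w_0=0$ and
\[
\overline w_i:=\frac{w_0+w_1+\cdots+w_{i-1}}{i},\qquad 1\le i\le K.
\]
Lemma \ref{lem:key} prevents the sequence $w_i$ from growing quickly until its average is comparable with $n$.

\begin{lemma}\label{lem:step}
For $2\le i\le K$, we have $n<4\overline w_i+3$ or $w_i<6\overline w_i+3$.
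\end{lemma}

\begin{proof}
For $l<i$, put $\Delta_l=\sum_{j<i,\,j\ne l}\nu(a_l-a_j)$. Then
\[
\sum_{l<i}\Delta_l=2\sum_{j<l<i}\nu(a_l-a_j)=2i\,\overline w_i .
\]
So we may fix $l<i$ such that $\Delta:=\Delta_l\le2\overline w_i$. Define
\[
P(X)=\frac{P_i(X)}{X-a_l},\qquad \beta=P(a_l),\qquad S=\{x\in V:\nu(f(x)-a_l)>\Delta\}.
\]
Then $P\in\cO[X]$ and $\nu(\beta)=\Delta$. The set $S$ is $\Gamma$-invariant and contains the points where $f=a_l$. For $j<i$ with $j\ne l$, it omits the points where $f=a_j$, because $\nu(a_j-a_l)\le\Delta$. Since $i\ge2$, the set $S$ is neither $\emptyset$ nor $V$.

The function $h=P\circ f$ belongs to $\cR(V)$. We claim that
\begin{equation}\label{eq:approx}
\nu\big(h(x)-\beta\,\one_S(x)\big)\ \ge\ w_i-\Delta\qquad\mbox{for all }x\in V.
\end{equation}
Let $a=f(x)$. By the definition of $w_i$,
\begin{equation}\label{eq:split}
\nu(P(a))+\nu(a-a_l)\ge w_i .
\end{equation}
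If $x\notin S$, then $\nu(a-a_l)\le\Delta$, and (\ref{eq:approx}) follows from (\ref{eq:split}). Suppose that $x\in S$. Since $a-a_l$ divides $P(a)-\beta$ in $\cO$, we have
\[
\nu(P(a)-\beta)\ge\nu(a-a_l)>\Delta,
\]
and so $\nu(P(a))=\Delta$. Now (\ref{eq:split}) gives $\nu(a-a_l)\ge w_i-\Delta$, and (\ref{eq:approx}) follows again.

If $\min(n,w_i-\Delta)\ge2\Delta+3$, then (\ref{eq:approx}) contradicts Lemma \ref{lem:key} with $t=\lfloor\min(n,w_i-\Delta)\rfloor$. Therefore $n<2\Delta+3$ or $w_i<3\Delta+3$. As $\Delta\le2\overline w_i$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:gen}.}
Since $w_K=\infty$, the first alternative in Lemma \ref{lem:step} holds for $i=K$. Let $i\ge2$ be the least index for which it holds. For $2\le j<i$, the second alternative gives
\[
(j+1)\overline w_{j+1}=j\,\overline w_j+w_j<(j+6)\overline w_j+3,
\]
which can be rewritten as
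\[
\overline w_{j+1}+\frac35<\frac{j+6}{j+1}\left(\overline w_j+\frac35\right).
\]
Put $b=\frac1{21}\binom{K+5}{5}$, so that $b\ge1$. We have $\overline w_2=v/2$ and
\[
\prod_{j=2}^{i-1}\frac{j+6}{j+1}=\frac1{21}\binom{i+5}{5}\le b.
\]
Hence $\overline w_i+\frac35\le b\left(\frac v2+\frac35\right)$, and
\[
n<4\overline w_i+3\le b\left(2v+\frac{12}5\right)+\frac35\le b\,(2v+3).
\]
This proves Theorem \ref{thm:gen}, and with it Theorem \ref{thm:div}. $\hfill\square$

\section{The form of a few-valued decimation}\label{sec:form}

By Theorem \ref{thm:div} and Lemma \ref{lem:stick}, every decimation $d$ that is at most $k$-valued satisfies
\begin{equation}\label{eq:digit}
\mu(x)+\mu(-dx)\ \ge\ \frac n{k^6}=2cn\qquad\mbox{for all }x\not\equiv0\pmod N,
\end{equation}
where $c=1/(2k^6)$. We deduce Theorems \ref{thm:form} and \ref{thm:finite} from this inequality.

\subsection{Large characteristic}

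\noindent{\bf Proof of Theorem \ref{thm:form}.}
(i) Put $L=12k^6$, so that $D=L^3$. Consider the list of at most $2n$ integers
\[
p^i\quad(0\le i<n),\qquad -dp^i\quad(0\le i<(1-c)n).
\]
Suppose that they satisfy no nontrivial linear congruence modulo $N$ with coefficients in $[-D,D]$. By Lemma \ref{lem:riesz}, there is an $x\not\equiv0\pmod N$ for which the corresponding terms of $\mu(x)+\mu(-dx)$ add up to less than $6n/L=cn$. At most $cn$ terms are left, and each is less than $1$. This contradicts (\ref{eq:digit}).

So (\ref{eq:rel}) holds for some $(A,B)\ne(0,0)$ with the stated degrees and coefficients. Note that a nonzero integer polynomial whose coefficients are less than $p$ in absolute value does not vanish at $p$. If $B=0$, then $A(p)$ would be a nonzero multiple of $N$, whereas $|A(p)|\le DN/(p-1)<N$. Hence $B\ne0$.

(ii) Put $R=2D+1$, so that $R\le p^{1/4}$. For a pair $(A,B)$ as in (i), let $g=\gcd(B(p),N)$. Then $g$ divides both $A(p)$ and $B(p)$, the congruence (\ref{eq:rel}) has at most $g$ solutions $d$, and
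\[
g\le|B(p)|\le2DQ^{1-c}.
\]

Fix a divisor $g$ of $N$, and let $e=\lfloor\log_pg\rfloor$, so that $e\le n-1$. Consider the polynomials of degree less than $n$, with coefficients in $[-D,D]$, whose value at $p$ is divisible by $g$. If two of them have the same top $n-e$ coefficients, then their values at $p$ differ by at most $2D(p^e-1)/(p-1)<g$. These values are therefore equal, and so are the polynomials. The number of such polynomials is thus at most
\[
R^{n-e}\le R\,(p^{n-e-1})^{1/4}\le R\,(Q/g)^{1/4}.
\]
Consequently the number of decimations in question is at most
\[
\sum_{\substack{g\mid N\\ g\le2DQ^{1-c}}}R^2(Q/g)^{1/2}\,g\ \le\ R^3\,Q^{1-c/2}\,\#\{g: g\mid N\}.
\]
Since $c/2=1/(4k^6)$ and $N$ has $O_\varepsilon(N^\varepsilon)$ divisors for every $\varepsilon>0$, the result follows. $\hfill\square$

\subsection{Degrees without small prime factors}

Let $\zeta_j$ be a primitive $j$-th root of unity and $\Phi_j$ the $j$-th cyclotomic polynomial. The group
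\[
\T_j:=\mathrm{Hom}(\Z[\zeta_j],\R/\Z)
\]
of additive homomorphisms is a compact torus. Its characters are the maps $\xi\mapsto\exp(2\pi\sqrt{-1}\,\xi(\alpha))$ with $\alpha\in\Z[\zeta_j]$. For $\xi\in\T_j$, define
\[
F_j(\xi):=\frac1j\sum_{i=0}^{j-1}\big\langle\xi(\zeta_j^i)\big\rangle .
\]
This function is upper semicontinuous, so the set
\[
U_j:=\{\xi\in\T_j:F_j(\xi)<c\}
\]
is open. Clearly $U_1\ne\emptyset$. By Lemma \ref{lem:cyc}, we can choose $\ell_0(k)$ such that $U_j\ne\emptyset$ whenever $j$ has no prime factor below $\ell_0(k)$.

\noindent{\bf Proof of Theorem \ref{thm:finite}.}
Fix a divisor $j$ of $m$. Take a continuous function on $\T_j^2$ that has mean $2$ and vanishes outside $U_j^2$. Approximate it uniformly within $1/2$ by a real trigonometric polynomial, and subtract $1$. We obtain a trigonometric polynomial $\Psi_j$, depending only on $j$ and $k$, that has a positive constant term and is negative outside $U_j^2$.

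For a residue $u$ modulo $\Phi_j(p)$, define $\xi_u\in\T_j$ by
\[
\xi_u\big(A(\zeta_j)\big)=\frac{u\,A(p)}{\Phi_j(p)},\qquad A\in\Z[X].
\]
Since $j\mid n$, the number $\Phi_j(p)$ divides $N$. For $u\not\equiv0$ we have
\[
\mu\big(uN/\Phi_j(p)\big)=n\,F_j(\xi_u),
\]
while $F_j(\xi_0)=1$. Hence, if $d$ is at most $k$-valued, then (\ref{eq:digit}) shows that the finite group
\[
H=\{(\xi_u,\xi_{-du}):u\bmod\Phi_j(p)\}
\]
does not meet $U_j^2$. The average of $\Psi_j$ over $H$ is therefore negative. It follows that one of the nontrivial characters occurring in $\Psi_j$ is trivial on $H$. In other words,
\begin{equation}\label{eq:cyc}
B(p)\,d\equiv A(p)\pmod{\Phi_j(p)}
\end{equation}
for one of finitely many pairs $(A,B)\ne(0,0)$ of integer polynomials of degree less than $\deg\Phi_j$. These pairs depend only on $j$ and $k$.

If $B\ne0$, then the ideal $(B,\Phi_j)$ of $\Z[X]$ contains a nonzero integer. This integer bounds $\gcd(B(p),\Phi_j(p))$, and so it bounds the number of solutions $d$ of (\ref{eq:cyc}) modulo $\Phi_j(p)$. If $B=0$, then the same argument applied to $A$ bounds $\Phi_j(p)$ itself. In either case the number of possible residues of $d$ modulo $\Phi_j(p)$ is bounded in terms of $j$ and $k$.

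Thus the number of possible residues of $d$ modulo $\Lambda:=\mathrm{lcm}_{j\mid m}\Phi_j(p)$ is bounded in terms of $m$ and $k$. Finally, differentiating $X^m-1=\prod_{j\mid m}\Phi_j(X)$ gives
\[
mp^{m-1}=\sum_{j\mid m}\Phi_j'(p)\,\frac{p^m-1}{\Phi_j(p)}.
\]
The integer $(p^m-1)/\Lambda$ divides every term on the right and is prime to $p$, so it divides $m$. Each class modulo $\Lambda$ therefore splits into at most $m$ classes modulo $p^m-1$. This completes the proof. $\hfill\square$

\section{Concluding remarks}\label{sec:con}

We have shown that a decimation with a bounded number of correlation values has $v_d$ bounded below by a positive multiple of $n$, in every characteristic. For large $p$ this implies that such decimations satisfy polynomial congruences with bounded coefficients and are rare. In degrees without small prime factors, their number is bounded independently of $p$.

These results fall short of a classification. Theorem \ref{thm:form} does not cover small primes, so for $p=2$ we obtain the necessary condition (\ref{eq:digit}) but not the rarity of few-valued decimations. Within the Niho class, the conclusion of Theorem \ref{thm:div} holds automatically, and our method does not decide which $s$ give few values. We have also made no attempt to optimize the constants, and the true rate at which the least possible value of $v_d/n$ decreases with $k$ remains open.

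\section{Appendix: points with small fractional parts}\label{sec:app}

\subsection{Residues without small relations}

\begin{lemma}\label{lem:riesz}
Let $L\ge4$ and $r\ge1$ be integers, and let $h_1,\ldots,h_r\in\Z$. Suppose that $\sum_i c_ih_i\not\equiv0\pmod N$ for all integers $c_i$ with $0<\max_i|c_i|\le L^3$. Then there is an $x\not\equiv0\pmod N$ such that
\[
\sum_{i=1}^r\left\{\frac{h_ix}{N}\right\}<\frac{3r}{L}.
\]
\end{lemma}

\begin{proof}
For $y\in\R/\Z$, define
\begin{align*}
J(y)&=\sum_{|j|<L^3}\left(1-\frac{|j|}{L^3}\right)\exp\big(2\pi\sqrt{-1}\,j(y-1/L)\big),\\
\phi(y)&=\frac2L+\frac{L^2}8\big(1-\cos2\pi(y-1/L)\big).
\end{align*}
The function $J$ is a translate of the Fej\'er kernel, so $J\ge0$. We also have $\phi(y)\ge\langle y\rangle$ for all $y$. Indeed, this is clear if $\langle y\rangle<2/L$. Otherwise $y-1/L$ is at distance at least $1/L$ from $\Z$, and then $\phi(y)\ge1$, because $1-\cos2\pi z\ge8z^2$ for $|z|\le1/2$.

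Put $\Pi(x)=\prod_iJ(h_ix/N)\ge0$. Expand $\Pi(x)$ and $\Pi(x)\phi(h_ix/N)$ into exponentials. Their frequencies have the form $\sum_lc_lh_l$ with $|c_l|\le L^3$. By the hypothesis, only the terms with all $c_l=0$ survive averaging over $x$ modulo $N$. Hence
\[
\E_x\,\Pi(x)=1,\qquad \E_x\,\Pi(x)\,\phi(h_ix/N)=\frac2L+\frac{L^2}8\cdot\frac1{L^3}<\frac3L .
\]
So some $x$ satisfies $\sum_i\langle h_ix/N\rangle<3r/L$. This $x$ is nonzero modulo $N$, since at $x=0$ the sum equals $r$.
\end{proof}

\subsection{Cyclotomic tori}

\begin{lemma}\label{lem:cyc}
For every $\varepsilon>0$ there is a number $\ell_0$ such that, if $j>1$ has no prime factor below $\ell_0$, then $F_j(\xi)<\varepsilon$ for some $\xi\in\T_j$.
\end{lemma}

\begin{proof}
Let $j_0$ be the product of the distinct primes dividing $j$. The ring $\Z[\zeta_j]$ is the direct sum of the groups $\zeta_j^a\Z[\zeta_{j_0}]$ with $0\le a<j/j_0$. Using the same homomorphism on each summand, we see that $F_j$ takes every value taken by $F_{j_0}$. We may therefore assume that $j=\ell_1\cdots\ell_r$ with primes $\ell_1<\cdots<\ell_r$.

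Call $\ell_i$ \emph{new} if it is not a sum of primes from $\ell_1,\ldots,\ell_{i-1}$, repetitions being allowed. We prove by induction on $r$ that
\begin{equation}\label{eq:new}
F_j(\xi)\le\sum_{\ell_i\ \mathrm{new}}\frac1{\ell_i}\qquad\mbox{for some }\xi\in\T_j.
\end{equation}
Write $j=j'\ell$ with $\ell=\ell_r$. Since
\[
\Z[\zeta_j]\cong\Z[\zeta_{j'}][Y]/(1+Y+\cdots+Y^{\ell-1}),
\]
an element of $\T_j$ is the same as a tuple $(\xi_1,\ldots,\xi_\ell)\in\T_{j'}^{\,\ell}$ with sum zero. The value of $F_j$ at this element is the average of the numbers $F_{j'}(\xi_a)$.

If $r=1$, take $\xi_a=1/\ell\in\R/\Z$ for every $a$. Now let $r>1$, and let $\xi'\in\T_{j'}$ be given by the induction hypothesis. If $\ell$ is new, take the tuple
\[
\big(\xi',\ldots,\xi',-(\ell-1)\xi'\big),
\]
at which $F_j$ is at most $F_{j'}(\xi')+1/\ell$. If $\ell$ is not new, write it as a sum of prime divisors of $j'$. For each summand $\ell'$, take the $\ell'$ rotations
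\[
\alpha\mapsto\xi'(\zeta_{\ell'}^a\alpha),\qquad 0\le a<\ell'.
\]
They add up to zero, and $F_{j'}$ takes the value $F_{j'}(\xi')$ at each of them. Putting these groups together gives a tuple at which $F_j$ equals $F_{j'}(\xi')$. This proves (\ref{eq:new}).

Two new primes cannot be congruent modulo $\ell_1$, so there are at most $\ell_1$ of them. Those exceeding $\ell_1\log\ell_1$ contribute at most $1/\log\ell_1$ to the sum in (\ref{eq:new}). The others lie between $\ell_1$ and $\ell_1\log\ell_1$, and by Mertens' theorem they contribute $O(\log\log\ell_1/\log\ell_1)$. Hence the sum tends to $0$ as $\ell_1\to\infty$, uniformly in $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}. New York: Wiley, 1998.

\bibitem{Bha} M. Bhargava, ``$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings,'' \emph{J. Reine Angew. Math.}, vol. 490, pp. 101--127, 1997.

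\bibitem{Del} P. Delsarte, ``Weights of linear codes and strongly regular normed spaces,'' \emph{Discrete Math.}, vol. 3, pp. 47--64, 1972.

\bibitem{DFHR} H. Dobbertin, P. Felke, T. Helleseth and P. Rosendahl, ``Niho type cross-correlation functions via Dickson polynomials and Kloosterman sums,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, pp. 613--627, 2006.

\bibitem{GOSSW} P. Gopalan, R. O'Donnell, R. A. Servedio, A. Shpilka and K. Wimmer, ``Testing Fourier dimensionality and sparsity,'' \emph{SIAM J. Comput.}, vol. 40, pp. 1075--1100, 2011.

\bibitem{Hel} T. Helleseth, ``Some results about the cross-correlation function between two maximal linear sequences,'' \emph{Discrete Math.}, vol. 16, pp. 209--232, 1976.

\bibitem{HKL} T. Helleseth, D. J. Katz and C. Li, ``The resolution of Niho's last conjecture concerning sequences, codes, and Boolean functions,'' arXiv:2006.12239.

\bibitem{HL} T. Helleseth and C. Li, ``An updated review on cross-correlation of $m$-sequences,'' arXiv:2407.16072.

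\bibitem{Katz} D. J. Katz, ``Weil sums of binomials, three-level cross-correlation, and a conjecture of Helleseth,'' \emph{J. Combin. Theory Ser. A}, vol. 119, pp. 1644--1659, 2012.

\bibitem{KatzS} D. J. Katz, ``Weil sums of binomials: properties, applications, and open problems,'' arXiv:1805.10452.

\bibitem{KL} D. J. Katz and P. Langevin, ``New open problems related to old conjectures by Helleseth,'' \emph{Cryptogr. Commun.}, vol. 8, pp. 175--189, 2016.

\bibitem{KLLS} D. J. Katz, P. Langevin, S. Lee and Y. Sapozhnikov, ``The $p$-adic valuations of Weil sums of binomials,'' \emph{J. Number Theory}, vol. 181, pp. 1--26, 2017.

\bibitem{KW} D. J. Katz and A. E. Wong, ``Rationality of four-valued families of Weil sums on binomials,'' \emph{J. Number Theory}, 2024.

\bibitem{LL} T. Y. Lam and K. H. Leung, ``On vanishing sums of roots of unity,'' \emph{J. Algebra}, vol. 224, pp. 91--109, 2000.

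\bibitem{Niho} Y. Niho, ``Multi-valued cross-correlation functions between two maximal linear recursive sequences,'' Ph.D. dissertation, University of Southern California, 1972.

\bibitem{Ros} P. Rosendahl, ``Niho type cross-correlation functions and related equations,'' Ph.D. dissertation, University of Turku, 2004.

\bibitem{XY1} M. Xiong and H. Yan, ``On correlation distribution of Niho-type decimation $d=3(p^m-1)+1$,'' arXiv:2309.06715.

\bibitem{XY2} M. Xiong and H. Yan, ``The cross-correlation distribution of the Niho-type decimation $d=4(2^m-1)+1$,'' arXiv:2609.04683.

\end{thebibliography}

\end{document}
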